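\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Real-rootedness for polynomials in rotated matrices]{Real-rootedness for noncommutative polynomials in finite free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CX}{\bC\langle X\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
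\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\begin{abstract}
A sum of randomly rotated Hermitian matrices has a real-rooted expected characteristic polynomial. We prove that in large dimension the same is true for every self-adjoint noncommutative polynomial $P$ such that $z-P$ is irreducible for all $z\in\bC$, and in particular for a generic $P$: if the spectra of the matrices converge to regular laws without heavy atoms, then eventually all of the roots are real and simple. This proves the real-rootedness conjecture for finite free commutators in large degree, along all regular sequences whose limiting atoms have mass less than $1/2$. We also show that the roots are locally equally spaced, and that for an arbitrary $P$ and bounded $d\times d$ matrices their total distance from the real line is $O(\log d)$.
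\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSS}, Marcus, Spielman, and Srivastava identified two classical convolutions of polynomials with expected characteristic polynomials of sums and products of randomly rotated matrices. Campbell and Yin \cite{CY} derived these formulae from the representation theory behind Haar integration. The construction makes sense for any noncommutative polynomial. Write $c_z(A)=\det(zI-A)$, and let $\CX$ be the free algebra on self-adjoint generators $X_1,\ldots,X_r$. Throughout, $P\in\CX$ is self-adjoint and involves at least two of the generators.

\begin{defn}
For Hermitian $A_1,\ldots,A_r\in M_d(\bC)$, put
\[ \chi_d(z):=\bE\,c_z\bigl(P(U_1A_1U_1^*,\ldots,U_rA_rU_r^*)\bigr), \]
where $U_1,\ldots,U_r$ are independent Haar unitary matrices.
\end{defn}

This is a monic real polynomial of degree $d$. Finite free probability rests on the fact that, in two cases, its roots can be read as a spectrum:

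\begin{thm}[Walsh, Szeg\H{o}; see \cite{MSS}]
If $P=X_1+X_2$ or $P=X_1X_2X_1$, then $\chi_d$ is real-rooted.
\end{thm}

The proofs depend on the determinant being affine under rank-one changes of the summands or factors, and this is lost for other polynomials. For the commutator $i(X_1X_2-X_2X_1)$, Campbell \cite{C} computed $\chi_d$ by Weingarten calculus. Campbell, Morales, and Perales \cite[Section 5]{CMP} conjectured that it is always real-rooted, and proved this under an additional hypothesis on one of the matrices. For general $P$ such a conjecture would be false. If $d$ is even and $A_1,A_2$ are reflections of trace zero, then every eigenvalue of their anticommutator has even multiplicity, and $\chi_d$ has no real root at all. For $d=2$ it is $z^2+\frac43$.

We show that real-rootedness is nevertheless the rule in large dimension. There is one condition on the polynomial and one on the matrices.

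\begin{defn}
The \emph{exceptional set} $E(P)$ is the set of $z\in\bC$ for which $z-P$ is a product of two nonconstant elements of $\CX$.
\end{defn}

By Vol\v{c}i\v{c}'s free Bertini theorem \cite{V}, $E(P)$ is finite unless $P$ is \emph{composite}, i.e.\ $P=F(Q)$ with $Q\in\CX$ and $F$ univariate of degree at least $2$. It is empty whenever the top-degree homogeneous part of $P$ is irreducible. That is a Zariski open condition, satisfied by $X_1^k+X_2^k$, so it holds for a generic $P$ of each degree.

\begin{defn}
Consider tuples $A_1^{(d)},\ldots,A_r^{(d)}\in M_d(\bC)$ of Hermitian matrices, for infinitely many $d$. The sequence is \emph{convergent} if the norms are bounded and the empirical spectral distribution of each $A_l^{(d)}$ converges weakly to a law $\mu_l$. It is \emph{regular} if, in addition, the spectrum of each $A_l^{(d)}$ lies within $o(1)$ of $\supp\mu_l$ and
\[ \int\frac{d\mu_l(s)}{(x-s)^2}=\infty\qquad\text{for all }x\in\supp\mu_l . \]
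We write $\rho$ for the law of $P(a_1,\ldots,a_r)$, where the $a_l$ are free with laws $\mu_l$.
\end{defn}

The integral condition holds for all finitely supported laws. It also holds for laws on finitely many intervals whose density is at least a constant times the distance to the endpoints, such as the semicircle, Marchenko--Pastur, and uniform laws. Our main result is the following.

\begin{thm}\label{thm:main}
For each $P$ there is $\delta(P)>0$ with the following property. Consider a regular sequence such that all atoms of the $\mu_l$ have mass less than $\delta(P)$, and fix an open set containing $E(P)$. Then for all sufficiently large $d$, every root of $\chi_d$ outside that set is real and simple. In particular, if $E(P)=\emptyset$, then $\chi_d$ has $d$ distinct real roots for all sufficiently large $d$.
\end{thm}

Nothing is assumed about $\rho$, which may have several bands, edges, and cusps. For commutators and anticommutators the constant can be taken to be $1/2$, which the example above shows to be optimal for the anticommutator.

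\begin{cor}\label{cor:comm}
Let $P=\gamma X_1X_2+\overline{\gamma}X_2X_1$ with $\gamma\neq0$. Along any regular sequence such that all atoms of $\mu_1$ and $\mu_2$ have mass less than $1/2$, the polynomial $\chi_d$ has $d$ distinct real roots for all sufficiently large $d$.
\end{cor}

With $\gamma=i$, this proves the conjecture of \cite{CMP} in large degree along such sequences. The threshold on $d$ depends on the sequence, so we do not settle the conjecture in every degree.

Without regularity we still control almost all of the roots, and we find that they crystallize.

\begin{thm}\label{thm:bulk}
Suppose that $P$ is not composite, and consider a convergent sequence such that all atoms of the $\mu_l$ have mass less than $\delta(P)$. There is an open set $\Omega\subseteq\bR$, with $\rho(\Omega\cup E(P))=1$, on which $\rho$ has a positive continuous density $\rho'$ and the following holds. Each point of $\Omega$ has a complex neighbourhood in which, for large $d$, the roots of $\chi_d$ are real and simple, and consecutive roots satisfy
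\[ x_{j+1}-x_j=\frac{1+o(1)}{d\,\rho'(x_j)} \]
uniformly. If the $\mu_l$ have no atoms, then all but $o(d)$ roots of $\chi_d$ are real.
\end{thm}

Finally, there is a bound which needs no hypotheses.

\begin{thm}\label{thm:log}
There is an integer $n=n(P)$ such that, for all $d$ and all Hermitian $A_1,\ldots,A_r\in M_d(\bC)$, the roots $z_j$ of $\chi_d$ satisfy
\[ \sum_{j=1}^d\operatorname{arsinh}\frac{|\Im z_j|}{R}\leq n\log(d+1), \]
where $R>0$ is any bound for the norm of $P$ at free copies of the $A_l$. Along a convergent sequence the roots stay bounded, $\sum_j|\Im z_j|=O(\log d)$, and the empirical root distribution converges to $\rho$.
\end{thm}

For sums, the convergence to $\rho$ is due to Marcus \cite{M} and Arizmendi--Perales \cite{AP}. Averaged determinants of unitary pencils have been studied away from the spectrum by Jury and Roman \cite{JR}. Composite polynomials also play a special role in the local eigenvalue statistics of polynomials in Wigner matrices \cite{Wig}.

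Our starting point is a quadrature formula which replaces the integral over $U_d^r$ by an integral over a compact manifold that does not depend on $d$. It is a form of Zirnbauer's color--flavor transformation \cite{Z}; see \cite{FK} for related character computations and \cite{BH} for the Gaussian analogue. We combine it with a minimal linearization of $P$ (compare \cite{HMS}) and with coordinates in which Jensen's inequality bounds the integrand by $1$. These coordinates solve a version of the subordination equations of \cite{BMS}, and we obtain them on the real axis by a stability argument in the style of Kempf--Ness and King \cite{KN,K}. The central observation is that irreducibility of $z-P$ leaves at most two points at which Jensen's inequality is an equality. Near its roots, $\chi_d$ is therefore a perturbation of a cosine, an Airy function, or a Pearcey function, and the perturbation is small enough to keep every root real. These three cases parallel the bulk, edges, and cusps of the matrix Dyson equation \cite{AEK}.

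Section \ref{sec:prelim} collects background material, and Section \ref{sec:quad} proves the quadrature formula. Section \ref{sec:lin} constructs the linearization and proves its stability. In Section \ref{sec:normal} we introduce normal forms, prove Theorem \ref{thm:log}, and locate the maxima of the integrand. Sections \ref{sec:nondeg} and \ref{sec:deg} treat non-degenerate and degenerate maxima, respectively. The remaining results are deduced in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Identity matrices are written as $1$, and $c$ denotes a positive constant which may change from line to line.

\subsection{Factorization in free algebras}

Square matrices $F$ and $G$ over $\CX$ are \emph{stably associated} if $F\oplus1=S(G\oplus1)T$ for some identity blocks and some invertible matrices $S,T$ over $\CX$.

\begin{prop}\label{prop:atom}
If $F$ is stably associated to an irreducible polynomial and $F=F_1F_2$ with $F_1,F_2$ square, then $F_1$ or $F_2$ is invertible over $\CX$.
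\end{prop}
\begin{proof}
See \cite[Section 3.2]{Co}, or the summary in \cite[Section 4]{HKV}.
\end{proof}

\subsection{Fuglede--Kadison determinants}

For a square matrix $T$ over a tracial von Neumann algebra $(\mathcal M,\varphi)$, put $\Delta(T)=\exp(\Tr\otimes\varphi)(\log|T|)$. This function is multiplicative, upper semicontinuous in norm, and equal to $1$ on unipotent matrices. In particular
\[ \cU(z):=\int\log|z-t|\,d\rho(t)=\log\Delta\bigl(z-P(a_1,\ldots,a_r)\bigr). \]

\begin{lem}\label{lem:brown}
If $(\Tr\otimes\varphi)(T^k)=0$ for all $k\geq1$, and $\|T^k\|_2$ decays exponentially, then $\Delta(1-T)=1$.
\end{lem}
\begin{proof}
By \cite{Br}, the Brown measure $\nu$ of $T$ with respect to $\Tr\otimes\varphi$ satisfies $\int|w|^{2k}d\nu\leq\|T^k\|_2^2$ and $\int w^kd\nu=(\Tr\otimes\varphi)(T^k)$. So it is supported in the open unit disc, and $\log\Delta(1-T)=\int\log|1-w|\,d\nu=0$.
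\end{proof}

\subsection{Laplace integrals}

We use Laplace's method in the following standard form.

\begin{lem}\label{lem:laplace}
Let $S_d(z,w)$ and $b_d(z,w)$ be holomorphic on a fixed neighbourhood of $(z_0,0)\in\bC^k\times\bC^N$, converging uniformly to $S$ and to a zero-free function $b$. Suppose that $0$ is a critical point of $S(z_0,\cdot)$, at which the Hessian of $\Re S(z_0,\cdot)$ on $\bR^N$ is negative definite. Then for a small ball $B\subseteq\bR^N$ about $0$, for $z$ near $z_0$, and for large $d$,
\[ \int_Bb_d\,e^{dS_d}\,dw=d^{-N/2}\,\widehat b_d(z)\,e^{d\widehat S_d(z)} . \]
Here $\widehat S_d(z)$ is the value of $S_d(z,\cdot)$ at its unique critical point near $0$, and $\widehat b_d$ converges uniformly to a zero-free holomorphic function. The ball and the neighbourhood of $z_0$ do not depend on the amplitudes $b_d$.
\end{lem}
\begin{proof}
Translate $B$ so that it is centred at the critical point. By Stokes' theorem this changes the integral by a term exponentially smaller than $e^{d\widehat S_d}$. On the new ball $\Re(S_d-\widehat S_d)\leq-c|w|^2$, with $w$ measured from the centre. Rescale by $\sqrt d$ and use dominated convergence.
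\end{proof}

\begin{lem}\label{lem:waves}
Let $F_d=b_d^+e^{dS_d^+}+b_d^-e^{dS_d^-}$, where $b_d^\pm$ and $S_d^\pm$ are holomorphic and converge uniformly to $b^\pm$ and $S^\pm$ near a closed disc centred on $\bR$. Suppose that $b^\pm$ and $\Im(S^--S^+)'$ do not vanish on the disc, and that the zero set of $F_d$ is invariant under conjugation. Then for large $d$, the zeros of $F_d$ in the disc are real and simple.
\end{lem}
\begin{proof}
The zeros are the solutions of
\begin{equation}\label{eq:quant}
\Lambda_d(z):=\frac1{2\pi i}\Bigl(S_d^--S_d^++\frac1d\log\frac{b_d^-}{b_d^+}\Bigr)(z)\in\frac1d\Bigl(\mathbb Z+\frac12\Bigr).
\end{equation}
For large $d$, $\Re\Lambda_d'$ has a constant non-zero sign on the disc, so the zeros are simple. If $z\neq\overline z$ were zeros, the mean of $\Lambda_d'$ on the segment joining them would be purely imaginary, which is impossible.
\end{proof}

\section{A quadrature formula}\label{sec:quad}

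The formulae of \cite{MSS,CY} come from averaging the minors of $UAU^*$. For a general polynomial we need the same average for matrices with a fixed number of blocks. Write $\bigwedge T$ for the action of $T$ on the exterior algebra; its entries are the minors of $T$.

\begin{lem}\label{lem:minors}
Let $T\in M_m(\bC)\otimes M_d(\bC)$, and let $Z\in M_m(\bC)$ be random with density proportional to $\det(1+ZZ^*)^{-d-2m}$. Then
\[ \bE_U\bigwedge\bigl((1\otimes U)T(1\otimes U^*)\bigr)=\bE_Z\Bigl[\det\bigl(1+T(Z\otimes1)\bigr)\bigwedge(Z^*\otimes1)\Bigr]. \]
\end{lem}
\begin{proof}
By skew Howe duality \cite{Ho}, $\bigwedge(\bC^m\otimes\bC^d)=\bigoplus_\lambda\mathbb S_\lambda(\bC^m)\otimes\mathbb S_{\lambda'}(\bC^d)$, where $\lambda$ runs over the partitions in an $m\times d$ rectangle. Let $T_\lambda$ be the partial trace, over the second factor, of the diagonal $\lambda$-block of $\bigwedge T$. By Schur's lemma the left side is $\bigoplus_\lambda T_\lambda\otimes1/s_{\lambda'}(1^d)$. On the right, the determinant is $\sum_\lambda\Tr(T_\lambda\mathbb S_\lambda(Z))$. The law of $Z$ is unitarily bi-invariant, so by the orthogonality relations the right side is
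\[ \bigoplus_\lambda\frac{\bE\,s_\lambda(ZZ^*)}{s_\lambda(1^m)^2}\,T_\lambda\otimes1 . \]

The eigenvalues of $ZZ^*$ have density proportional to $\prod_{i<j}(t_i-t_j)^2\prod_i(1+t_i)^{-d-2m}$. Put $l_i=\lambda_i+m-i$. By Andr\'eief's identity, $\bE\,s_\lambda(ZZ^*)$ is, up to factors independent of $\lambda$,
\[ \det\bigl[(l_i+j-1)!\,(d+2m-1-l_i-j)!\bigr]_{i,j=1}^m\ \propto\ \prod_il_i!\,(d+m-1-l_i)!\prod_{i<j}(l_i-l_j). \]
Indeed, once the displayed factorials are removed from each row, the entries are polynomials of degree $m-1$ in $l_i$. Dividing by the value at $\lambda=\emptyset$ and using the hook-content formula gives
\[ \bE\,s_\lambda(ZZ^*)=s_\lambda(1^m)\prod_{(i,j)\in\lambda}\frac{m+j-i}{d-j+i}=\frac{s_\lambda(1^m)^2}{s_{\lambda'}(1^d)} .\qedhere \]
\end{proof}

\begin{nota}
Fix $m_1,\ldots,m_r\geq0$. Put $m=\sum m_l$ and $n=\sum m_l^2$, and let $\cD=\bigoplus M_{m_l}(\bC)\subseteq M_m(\bC)$. Let $\Theta:M_m(\bC)\to\cD$ delete the off-diagonal blocks. It is an average of conjugations by unitaries commuting with $\cD$.

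A \emph{block function} of $s\in\bR^r$ is a matrix over $\cD$ whose $l$-th component depends only on $s_l$. It can be evaluated at $r$ self-adjoint matrices or operators by functional calculus.

We write a unitary $h\in M_2(\cD)$ as a pair of block columns $(h_1,h_2)$. Let $\cG$ be the space of such $h$, modulo right multiplication of $h_1$ and $h_2$ by unitaries in $\cD$. This is a product of Grassmannians, of real dimension $2n$, and $dh$ denotes its invariant probability measure. It has the dense chart
\begin{equation}\label{eq:chart}
h_1=\binom1Z(1+Z^*Z)^{-1/2},\qquad h_2=\binom{-Z^*}1(1+ZZ^*)^{-1/2},\qquad Z\in\cD .
\end{equation}
\end{nota}

\begin{thm}\label{thm:quad}
Let $\ba(s)\in M_{1\times2}(\cD)$ be a block function and let $\bb\in M_{m\times2m}(\bC)$. Choose $s^{(1)},\ldots,s^{(d)}\in\bR^r$ whose $l$-th coordinates list the eigenvalues of $A_l$. Then
\[ \bE\det\binom{\ba(U_1A_1U_1^*,\ldots,U_rA_rU_r^*)}{\bb\otimes1}=D_d\int_{\cG}\prod_{i=1}^d\frac{\det(\ba(s^{(i)})h_1)\,\det(\bb h_2)}{\det h}\,dh, \]
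where $1\leq D_d\leq(d+1)^n$.
\end{thm}
\begin{proof}
By continuity and left multiplication we may take $\ba=(1,u)$ and $\bb=(v,1)$. The determinant on the left is then $\det(1-vu)$, which is linear in the minors of each of the $r$ components of $u$. Applying Lemma \ref{lem:minors} to each component gives
\[ \bE_Z\Bigl[\det(1-vZ^*)^d\prod_i\det\bigl(1+u(s^{(i)})Z\bigr)\Bigr]. \]
In the chart \eqref{eq:chart} we have $\det h=1$, and $dh$ is proportional to $\prod_l\det(1+Z_lZ_l^*)^{-2m_l}dZ$. This gives the formula, with $D_d$ a ratio of normalizing constants. By Hua's integral \cite{Hua},
\[ D_d=\prod_l\prod_{i,j=1}^{m_l}\frac{d+i+j-1}{i+j-1}.\qedhere \]
\end{proof}

\section{Linearization and stability}\label{sec:lin}

Here we express $\det(z-P)$ in the form required by Theorem \ref{thm:quad}, with no redundant blocks. After relabelling, we assume that some monomial of top degree in $P$ begins with $X_1$.

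\subsection{The linearization}

Define a Hermitian form on $\CX$ by letting $\langle w,w'\rangle$ be the coefficient of $w^*w'$ in $P$, for words $w$ and $w'$. Let $\mathcal C_l$ be the set of words beginning with $X_l$, and add the empty word to $\mathcal C_1$. Let $\mathcal S_l$ be the span of $\mathcal C_l$ and $\mathcal T_l$ the span of all other words, each taken modulo the annihilator of the other. Words longer than $\deg P$ become zero. So these are dual spaces of a finite dimension $m_l$, and we identify both with $\bC^{m_l}$ using dual bases. Write $[w]$ for the class of a word.

For $j\geq1$, the map $w\mapsto X_l^jw$ induces a Hermitian matrix $N_{lj}:\mathcal T_l\to\mathcal S_l$, because $\langle w,X_l^jw'\rangle=\langle X_l^jw,w'\rangle$. For $k\neq l$, inclusion induces $M_{lk}:\mathcal S_k\to\mathcal T_l$. With $M_{ll}=0$, these blocks form a Hermitian matrix $M$. Put
\[ N_l(s)=\sum_{j\geq1}N_{lj}s^j,\qquad\zeta(s)=\sum_{j\geq0}[X_1^j]s^j\in\mathcal S_1,\qquad f(s)=P(s,0,\ldots,0), \]
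and $N(X)=\bigoplus_lN_l(X_l)$. The vectors of polynomials
\[ \widehat\sigma_l=\sum_{w\in\mathcal C_l}[w]\,w,\qquad\widehat\tau_l=\sum_{w\notin\mathcal C_l}[w]\,w, \]
with coefficients in $\mathcal S_l$ and $\mathcal T_l$ respectively, satisfy
\begin{equation}\label{eq:states}
\widehat\tau=M\widehat\sigma,\qquad\widehat\sigma=N(X)\widehat\tau+\zeta(X_1),\qquad P=f(X_1)+\zeta(X_1)^*\widehat\tau_1 .
\end{equation}
In particular $\zeta\neq0$. The matrix $N(X)M$ is nilpotent, since it lengthens words. By \eqref{eq:states}, the Schur complement of the lower right $2\times2$ block in
\begin{equation}\label{eq:pencil}
\begin{pmatrix}z-f(X_1)&0&-\zeta(X_1)^*\\-\zeta(X_1)&1&-N(X)\\0&-M&1\end{pmatrix}
\end{equation}
is $z-P$. So \eqref{eq:pencil} is stably associated to $z-P$, and has the same ordinary and Fuglede--Kadison determinants.

Let $V=\bC^m\oplus\bC^m=\bigoplus_lV_l$, where $V_l=\mathcal S_l\oplus\mathcal T_l$. Put $\bb=(-M,1)$ and $L'=\ker\bb$. For $s\in\bR^r$, let $L_s(z)=\bigoplus_lL_{l,s_l}(z)$ be the space of $(\sigma,\tau)\in V$ such that
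\begin{equation}\label{eq:L}
\sigma=N(s)\tau+\zeta(s_1)\psi\quad\text{and}\quad(z-f(s_1))\psi=\zeta(s_1)^*\tau\quad\text{for some }\psi\in\bC .
\end{equation}
Fix a compact interval $I$ containing all spectra under consideration.

\begin{lem}\label{lem:model}
Suppose that $z_0\notin\bR$ or $z_0\notin E(P)$. For $z$ near $z_0$ and $s\in I^r$ there is a block function $\ba(z,s)\in M_{1\times2}(\cD)$ of rank $m$, analytic in both variables, with kernel $L_s(z)$, such that $\binom{\ba}{\bb}$ and $z-P$ have the same determinants at self-adjoint tuples with spectra in $I$. If $z_0\notin E(P)$, then $\ba(z_0,\cdot)$ is polynomial and $\binom{\ba(z_0,X)}{\bb}$ is stably associated to $z_0-P$.
\end{lem}
\begin{proof}
Let $z_0\notin E(P)$. If $z_0-f$ and $\zeta$ had a common complex zero $s_0$, then $X_1-s_0$ would be a proper right factor of $z_0-P=z_0-f-\widehat\tau_1^*\zeta$. So a row operation in $SL_{m_1+1}(\bC[X_1])$ turns the first column of \eqref{eq:pencil} into the first unit vector at $z=z_0$. After this operation the top left entry has no zero on $I$, for $z$ near $z_0$. If instead $z_0$ is a non-real point of $E(P)$, the top left entry already has this property. In either case, eliminate the first row and column with this entry as pivot, and multiply one of the remaining rows of the first component by the pivot. What is left is $\binom\ba\bb$. The rank is $m$ because the first row of \eqref{eq:pencil} does not vanish on $I$.
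\end{proof}

Define $J=J^*\in M_2(\cD)$ by $\xi^*J\xi=\Im(\tau^*\sigma)$ for $\xi=(\sigma,\tau)$. It is congruent to $\diag(1,-1)$. From \eqref{eq:L}, in the situation of Lemma \ref{lem:model}, the $J$-orthogonal complements of $L'$ and $L_s(z)$ are $L'$ and $L_s(\overline z)$, and
\begin{equation}\label{eq:monotone}
\xi^*J\xi=-(\Im z)\,|\psi|^2\qquad\text{for }\xi\in L_s(z).
\end{equation}
Here $\psi$ is a linear functional of $\xi$, and it is non-zero if $\zeta(s_1)\neq0$.

\subsection{Stability}

A subspace $K\subseteq V$ is \emph{graded} if $K=\bigoplus_lK_l$ with $K_l\subseteq V_l$.

\begin{lem}\label{lem:minimal}
Let $z_0\notin E(P)$. No non-zero vector of a single $V_l$ lies in $L'$, or in $L_s(z_0)$ for all $s$. No non-zero functional on a single $V_l$ annihilates $L'$, or $L_s(z_0)$ for all $s$.
\end{lem}
\begin{proof}
The second claim follows from the first at $\overline{z_0}$, by taking $J$-orthogonal complements. Let $(\sigma,\tau)\in V_l$. If it lies in $L'$, then $\tau=M_{ll}\sigma=0$, and $\sigma$ pairs to zero with every $\mathcal C_k$, $k\neq l$, so $\sigma=0$.

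Suppose that it lies in every $L_s(z_0)$. If $l\geq2$, then $\sigma=0$ and $N_{lj}\tau=0$ for all $j$. The ranges of the Hermitian matrices $N_{lj}$ span $\mathcal S_l$, so $\tau=0$. If $l=1$, then $\psi$ in \eqref{eq:L} is a polynomial in $s_1$, since $z_0-f$ and $\zeta$ have no common zero. Combining the adjoint of \eqref{eq:L} with \eqref{eq:states} gives
\[ \sigma^*\widehat\tau_1-\tau^*\widehat\sigma_1=\psi(X_1)^*(P-\overline{z_0}). \]
The entries of $\widehat\sigma_1$ have degree less than $\deg P$, because $\mathcal T_1$ is spanned by non-empty words. So the left side has no monomial of degree at least $\deg P$ beginning with $X_1$. The right side has one unless $\psi=0$. Thus $\sigma^*\widehat\tau_1=\tau^*\widehat\sigma_1$. These two polynomials involve disjoint sets of words, so both vanish, and $\sigma=\tau=0$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $z_0\notin E(P)$ and let $0\neq K\neq V$ be graded. Then for generic $s$,
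\[ \dim(K\cap L_s(z_0))+\dim(K\cap L')<\dim K . \]
\end{prop}
\begin{proof}
Otherwise the generic ranks of $\ba|_K$ and $\bb|_K$ add up to at most $\dim K$. Apply invertible row operations over $\bC[X_l]$ to the $l$-th component of $\ba$, and constant ones to $\bb$, so that at most $\dim K$ rows are non-zero on $K$. After reordering, and in bases of the $V_l$ adapted to $K$, we get
\[ \binom{\ba(z_0,X)}\bb=\begin{pmatrix}F_1&F_{12}\\0&F_2\end{pmatrix}=\begin{pmatrix}1&0\\0&F_2\end{pmatrix}\begin{pmatrix}F_1&F_{12}\\0&1\end{pmatrix} \]
with $F_1$ square of size $\dim K$. By Proposition \ref{prop:atom}, one of $F_1,F_2$ is invertible. Call it $F$. Its determinant is then constant on matrix tuples of each size.

Each row of $F$ comes either from $\bb$ or from a component of $\ba$. Since $F(0)$ is invertible, we can choose coordinates $(x_l,y_l)$ in the $l$-th block so that the rows from the $l$-th component are $(\alpha_l(X_l),\widetilde u_l(X_l))$, with value $(1,0)$ at $X_l=0$. After a row operation the rows from $\bb$ are $(v,1)$. Replacing $y_l$ by $y_l+v_{ll}x_l$, we arrange that $v_{ll}=0$. Setting the other variables to zero now shows that $\det\alpha_l\equiv1$. So $u_l=\alpha_l^{-1}\widetilde u_l=\sum_{j\geq1}u_{lj}X_l^j$ is polynomial, and $\det(1-u(X)v)=1$ on all matrix tuples.

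Expand the logarithm of this identity. Its terms are positive multiples of
\[ \Tr(u_{l_1j_1}v\cdots u_{l_kj_k}v)\,\Tr\bigl(X_{l_1}^{j_1}\cdots X_{l_k}^{j_k}\bigr), \]
up to a common sign. The first factor vanishes if two cyclically adjacent $l_i$ agree. Otherwise the cyclic word determines the cyclic sequence of the $(l_i,j_i)$. Traces of distinct cyclic words are linearly independent on large matrices, so the first factor always vanishes. Hence the matrices $u_{lj}v$ generate a nilpotent algebra.

Start from a non-zero $x_l$ or $y_l$, and apply matrices $u_{lj}$ and blocks of $v$ for as long as the result can be kept non-zero. This must stop. So there is a non-zero $y_l$ killed by all $u_{lj}$, or a non-zero $x_l$ killed by $v$. If $F=F_1$, this contradicts the first claim of Lemma \ref{lem:minimal}. If $F=F_2$, the same argument with row vectors contradicts the second.
\end{proof}

\begin{defn}
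The product measure $\mu=\mu_1\otimes\cdots\otimes\mu_r$ is \emph{admissible} if $\mu_1\{\zeta\neq0\}>0$ and
\begin{equation}\label{eq:stable}
\int\dim(K\cap L_s(z_0))\,d\mu(s)+\dim(K\cap L')<\dim K
\end{equation}
for all $z_0\notin E(P)$ and all graded $K$ with $0\neq K\neq V$.
\end{defn}

\begin{lem}\label{lem:delta}
If all atoms of the $\mu_l$ have mass less than $\delta(P):=1/(m(m+1)\deg P)$, then $\mu$ is admissible.
\end{lem}
\begin{proof}
By \eqref{eq:L}, $\dim(K_l\cap L_{l,s})$ is the nullity of a matrix with at most $m_l+1$ rows and entries of degree at most $\deg P$ in $s$. So it exceeds its generic value at no more than $(m_l+1)\deg P$ points, and by no more than $m_l$. The total expected excess is less than $1$, and Proposition \ref{prop:generic} gives \eqref{eq:stable}. Also, $\zeta$ has at most $\deg P$ zeros.
\end{proof}

\begin{lem}\label{lem:schur}
Let $\mu$ be admissible, let $x\in\bR\setminus E(P)$, and let $H\in M_2(\cD)$ be Hermitian. If the form $H$ vanishes on $L'$ and on almost every $L_s(x)$, then $H\in\bR J$. If $\bb H\bb^*=0$ and $\ba(x,s)H\ba(x,s)^*=0$ almost everywhere, then $H\in\bR J^{-1}$.
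\end{lem}
\begin{proof}
In the two cases, $T=J^{-1}H$ and $T=HJ$ respectively preserve $L'$ and almost every $L_s(x)$. Subtract an eigenvalue from $T$. By rank--nullity on $L'$ and $L_s(x)$, the left sides of \eqref{eq:stable} for $\ker T$ and $\ran T$ add up to at least $2m=\dim\ker T+\dim\ran T$. So these subspaces are not proper, and $T=0$.
\end{proof}

\section{Normal forms}\label{sec:normal}

\begin{defn}
An element $g\in GL_2(\cD)$ puts $(\ba,\bb)$ in \emph{normal form} with respect to $\mu$ if $\ba(s)g=\alpha(s)(1,u(s))$ almost everywhere and $\bb g=\beta(v,1)$, where $\alpha(s)$ and $\beta$ are invertible and
\[ \int u\,d\mu=0,\qquad\Theta(v)=0,\qquad\int u^*u\,d\mu\leq1,\qquad\Theta(v^*v)\leq1 . \]
Its \emph{value} is $\int\log|\det\alpha|\,d\mu+\log|\det\beta|-\log|\det g|$.
\end{defn}

The purpose of this definition is to control the function
\[ \Phi(h)=\int\log\bigl|\det\bigl((1,u)h_1\bigr)\bigr|\,d\mu+\log\bigl|\det\bigl((v,1)h_2\bigr)\bigr| \]
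on $\cG$. We have $\Phi(1)=0$, and by concavity of $\log\det$,
\begin{equation}\label{eq:jensen}
2\Phi(h)\leq\log\det\Bigl(h_1^*\sm{1&0\\0&\int u^*u\,d\mu}h_1\Bigr)+\log\det\Bigl(h_2^*\sm{\Theta(v^*v)&0\\0&1}h_2\Bigr)\leq0 .
\end{equation}

\subsection{A bound in every dimension}

\begin{lem}\label{lem:centre}
Let $\ba=(1,\theta(s))$ and $\bb=(\theta',1)$, where $\theta$ is a block function and $\|\theta\|,\|\theta'\|\leq\lambda<1$. For any product measure $\mu$ there is a normal form $g$ such that $g^*\diag(1,-1)g=\sm{1&C\\C^*&-1}$ for some $C\in\cD$. Its value is $\log\Delta\binom{\ba(a_1,\ldots,a_r)}\bb$, where the $a_l$ are free with laws $\mu_l$.
\end{lem}
\begin{proof}
Let $w\in\cD$ with $\|w\|\leq\lambda$. The pair $(p,q)=(1+\theta w)^{-1}(1,\theta)$ satisfies $p=1-qw$ and $qq^*\leq\lambda^2pp^*$. These conditions are convex in $q$, since $1-\lambda^2ww^*\geq0$. So the mean $(\overline p,\overline q)$ satisfies them too. Hence $\overline p$ is invertible, and $w'=-\overline p^{\,-1}\overline q$ has norm at most $\lambda$. Repeat this with $\theta',w',\Theta$ in place of $\theta,w,\int d\mu$. The composite is a continuous self-map of a ball in $\cD$, and we take $w$ to be a fixed point. Then $g=\sm{1&w'\\w&1}$ gives $\int u\,d\mu=0$ and $\Theta(v)=0$.

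The diagonal blocks of $g^*\diag(1,-1)g$ are $1-w^*w>0$ and $w'^*w'-1<0$. Multiplying $g$ on the right by a block diagonal matrix makes them $1$ and $-1$. The form is negative on $\ker\ba$ and positive on $\ker\bb$, which now says
\[ u^*u-1-u^*C-C^*u<0,\qquad v^*v-1+Cv+v^*C^*<0 . \]
Averaging gives $\int u^*u\,d\mu<1$ and $\Theta(v^*v)<1$.

It remains to see that $\Delta(1-T)=1$ for $T=v\,u(a_1,\ldots,a_r)$. Since $v_{ll}=0$, the entries of $T^k$ are combinations of alternating products of centred free elements. So $T^k$ has trace zero, and $\|T^k\|_2^2=\Tr\Xi^k(1)$, where $\Xi(y)=\int u^*\Theta(v^*yv)u\,d\mu$. This is a positive map with $\Xi(1)<1$, so Lemma \ref{lem:brown} applies.
\end{proof}

Let $\Im z\geq0$, and use a basis in which $J=\diag(1,-1)$. By \eqref{eq:monotone}, the pair in Lemma \ref{lem:model} has the form $\ba=\alpha_0(s)(1,\theta(s))$, $\bb=\beta_0(\theta',1)$, with $\alpha_0,\beta_0$ invertible and $\theta,\theta'$ contractions. So Lemma \ref{lem:centre} applies, after removing the left factors, to
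\begin{equation}\label{eq:reg}
\ba_\lambda=\alpha_0(1,\lambda\theta),\qquad\bb_\lambda=\beta_0(\lambda\theta',1),\qquad0<\lambda<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $\rho_d$ be the law of $P$ at free copies of the $A_l$, and let $\Im z>0$. Put \eqref{eq:reg} in normal form with respect to the empirical spectral distributions. By Theorem \ref{thm:quad} and \eqref{eq:jensen}, $|\bE\det(1-vu)|\leq(d+1)^n$. Letting $\lambda\to1$ and using the upper semicontinuity of $\Delta$, we get
\[ |\chi_d(z)|\leq(d+1)^n\exp\Bigl(d\int\log|z-t|\,d\rho_d(t)\Bigr). \]
Hence $G_d(z)=\chi_d(z)\exp(-d\int\log(z-t)\,d\rho_d)$ is holomorphic and bounded by $(d+1)^n$ off $[-R,R]$, with $G_d(\infty)=1$. The Green function of this domain with pole at $\infty$ is at least $\operatorname{arsinh}(|\Im z|/R)$. Jensen's formula gives the stated inequality.

Now consider a convergent sequence. For large $|z|$, the function $Y=\Tr\log(1-P/z)$ on $U_d^r$ has Lipschitz constant $O(\sqrt d/|z|)$ in the Hilbert--Schmidt metric. Concentration of Haar measure \cite{MM} gives $\mathbb P(|Y-\bE Y|>t)\leq4e^{-c|z|^2t^2}$. Thus $\bE|e^{Y-\bE Y}-1|<1$, and so $\chi_d(z)\neq0$, outside a disc independent of $d$.

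Outside that disc $\log G_d$ is holomorphic, vanishes at $\infty$, and has real part $O(\log d)$ from above. By the Borel--Carath\'eodory inequality each of its Laurent coefficients is $O(\log d)$. So $\frac1d\sum_jz_j^k\to\int t^kd\rho$ for every $k$. Every limit of the root distributions is compactly supported in $\bR$, and therefore equals $\rho$.
\end{proof}

\subsection{Normal forms at non-exceptional points}

From now on $\mu$ is admissible, $z_0\notin E(P)$, and $\Im z_0\geq0$.

\begin{prop}\label{prop:normal}
The pair $(\ba(z_0,\cdot),\bb)$ has a normal form $g$, of finite value at most $\cU(z_0)$, such that $\alpha^{-1}\in L^2(\mu)$ and
\[ g^*Jg=\begin{pmatrix}\kappa&C\\C^*&-\kappa\end{pmatrix},\qquad\kappa\in\{0,1\}. \]
Moreover:
\begin{enumerate}
\item if $\kappa=1$, then $\alpha$ is invertible on all of $I^r$;
\item if the sequence is regular, then $\alpha$ is invertible on $\supp\mu$;
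\item if $z_0\notin\bR$, then $\kappa=1$ and $\int u^*u\,d\mu\neq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g_\lambda$ be the normal form of \eqref{eq:reg}, rescaled by a scalar so that $|\det g_\lambda|=1$. For $0<\lambda\leq1$ and $|\det g|=1$, put
\[ F_\lambda(g)=\tfrac12\int\log\det(\ba_\lambda gg^*\ba_\lambda^*)\,d\mu+\tfrac12\log\det(\bb_\lambda gg^*\bb_\lambda^*). \]
Then $F_\lambda(g_\lambda)$ exceeds the value of the normal form by
\[ \tfrac12\int\log\det(1+u^*u)\,d\mu+\tfrac12\log\det(1+v^*v)\leq m\log2, \]
so it is bounded above as $\lambda\to1$.

Let $H\in M_2(\cD)$ be Hermitian, of trace zero and norm one. Let $K_y$ be its spectral subspace for $(y,\infty)$. By the Cauchy--Binet formula, $t\mapsto F_\lambda(e^{tH})$ is convex, and for $\lambda=1$ its slope at $+\infty$ is
\[ \int_{\bR}\Bigl(\dim K_y-\int\dim(K_y\cap L_s(z_0))\,d\mu-\dim(K_y\cap L')\Bigr)dy . \]
This is positive by \eqref{eq:stable}. By convexity and compactness there is $t_0$ with $F_1(e^{t_0H})>F_1(1)+2$ for all such $H$. For $\lambda$ near $1$, convexity then gives $F_\lambda(e^{tH})\geq F_\lambda(1)+t/t_0$ for $t\geq t_0$. By polar decomposition the $g_\lambda$ stay in a compact subset of $GL_2(\cD)$. Let $g$ be a limit point.

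We have $\alpha_\lambda^{-1}\ba_\lambda g_\lambda=(1,u_\lambda)$, so $\|\alpha_\lambda^{-1}\|=O(1+\|u_\lambda\|)$ is bounded in $L^2(\mu)$. By Fatou's lemma, $\alpha$ is invertible almost everywhere, $\alpha^{-1}\in L^2$, and $\int u^*u\,d\mu\leq1$. By uniform integrability, the integrals of $u_\lambda$ and of $\log|\det\alpha_\lambda|$ converge. The same argument applies to $\beta$ and $v$. So $g$ is a normal form, and its value is at most $\cU(z_0)$ by the upper semicontinuity of $\Delta$. The diagonal blocks of $g^*Jg$ are scalars $\pm\kappa$ with $\kappa\geq0$, and a rescaling gives $\kappa\in\{0,1\}$.

For (1), the form $g^*Jg$ is positive on $\bC^m\oplus0$ and non-positive on $\ker(\ba g)$, so these spaces are transversal. For (2), if $\alpha_l(x)$ is singular then $\|\alpha_l(s)^{-1}\|\geq c/|s-x|$, so $x\notin\supp\mu_l$. For (3), \eqref{eq:monotone} reads
\begin{equation}\label{eq:gram}
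\kappa(u^*u-1)-u^*C-C^*u=-(\Im z)\,\psi^*\psi,
\end{equation}
where $\psi$ is now a row vector, non-zero on a set of positive measure. Integrating at $z=z_0$ gives $\kappa(\int u^*u\,d\mu-1)\neq0$.
\end{proof}

We fix this normal form and work in its coordinates, writing $J$ for $g^*Jg$. For $z$ near $z_0$ we define $\alpha(z,s)$ and $u(z,s)$ with the same $g$, and \eqref{eq:gram} holds wherever $\alpha(z,s)$ is invertible. Since $J$ vanishes on $L'$, we also have
\begin{equation}\label{eq:gramv}
\kappa(v^*v-1)+Cv+v^*C^*=0 .
\end{equation}

\subsection{The maxima}

If $u$ is bounded, then near $Z=0$ in the chart \eqref{eq:chart} we have $\Phi=\Re S(Z,-Z^*)$, where
\begin{equation}\label{eq:S}
S(Z,Z')=\int\log\det(1+uZ)\,d\mu+\log\det(1+vZ')-\log\det(1-ZZ').
\end{equation}
This is holomorphic near $0\in\cD\times\cD$, which is a critical point. We call a maximum of $\Phi$ \emph{non-degenerate} if the Hessian of $\Phi$ there is negative definite.

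\begin{prop}\label{prop:max}
\leavevmode
\begin{enumerate}
\item If $z_0\notin\bR$, then $h=1$ is the only maximum of $\Phi$, and it is non-degenerate.
\item If $z_0\in\bR$ and $\kappa=1$, there are exactly two maxima: $h=1$, and the point $h^\circ$ with $h_1^\circ=\binom{-C}1(1+C^*C)^{-1/2}$. Both are non-degenerate, and $gh^\circ$ is also a normal form.
\item If $z_0\in\bR$ and $\kappa=0$, then $h=1$ is the only maximum. If $u$ is bounded and the maximum is degenerate, then the kernel of the Hessian is $\bR C^{-1}$, we have $\int u^*u\,d\mu=\Theta(v^*v)=1$, and $\Phi\leq-c\|Z\|^4$ near $Z=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying \eqref{eq:stable} to $K_1\oplus K_2$ gives the following.
\begin{itemize}
\item[$(*)$] If graded subspaces $K_1,K_2\subseteq\bC^m$ satisfy $uK_2\subseteq K_1$ almost everywhere and $vK_1\subseteq K_2$, then both are $0$ or both are $\bC^m$.
\end{itemize}

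\emph{Location of the maxima.} Let $h=\sm{p&p'\\q&q'}$. By strict concavity in \eqref{eq:jensen}, $\Phi(h)=0$ if and only if $p+uq$ is unitary almost everywhere and $vp'+q'$ is unitary. That is,
\begin{align*}
q^*(u^*u-1)q+p^*uq+q^*u^*p&=0,\\
p'^*(v^*v-1)p'+q'^*vp'+p'^*v^*q'&=0 .
\end{align*}
The first equation shows that $u^*$ maps $p(\ker q)$ into $\ker q^*$. Since $h$ is unitary, $p(\ker q)=\ker p'^*$. So $u$ maps $\ran q$ into $\ran p'$, and in the same way $v$ maps $\ran p'$ into $\ran q$. By $(*)$, either $q=p'=0$, so that $h=1$ in $\cG$, or $q$ and $p'$ are invertible. In the second case put $\widetilde C=-pq^{-1}=(q'p'^{-1})^*$. The equations become
\begin{equation}\label{eq:second}
u^*u-1-u^*\widetilde C-\widetilde C^*u=0,\qquad v^*v-1+\widetilde Cv+v^*\widetilde C^*=0 .
\end{equation}
They force $\int u^*u\,d\mu=\Theta(v^*v)=1$, so $z_0$ is real. They say that $\sm{1&\widetilde C\\\widetilde C^*&-1}$ vanishes on $L'$ and on almost every $L_s(z_0)$. By Lemma \ref{lem:schur}, \eqref{eq:gram}, and \eqref{eq:gramv}, this happens exactly when $\kappa=1$ and $\widetilde C=C$.

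In that case the means of $(1,u)^*(1,u)$ and $(v,1)^*(v,1)$ are the identity. Passing from $g$ to $gh^\circ$ conjugates these two matrices by $h^\circ$, because $(1,u)h_1^\circ$ and $(v,1)h_2^\circ$ are unitary. So $gh^\circ$ is a normal form.

\emph{The Hessian.} In terms of Hilbert--Schmidt norms, the quadratic part of $-4\Phi$ at $Z=0$ is
\begin{multline*}
\int\|uZ+Z^*u^*\|^2d\mu+\|vZ^*+Zv^*\|^2\\
+2\Tr Z^*\Bigl(1-\int u^*u\,d\mu\Bigr)Z+2\Tr Z\bigl(1-\Theta(v^*v)\bigr)Z^* .
\end{multline*}
Suppose that it vanishes at $Z\neq0$. By $(*)$ for $\ran Z^*$ and $\ran Z$, the matrix $Z$ is invertible. Hence $\int u^*u\,d\mu=\Theta(v^*v)=1$, and $z_0$ is real. By Lemma \ref{lem:schur}, $\sm{0&Z^*\\Z&0}$ is a real multiple of $J^{-1}$. So $\kappa=0$ and $Z\in\bR C^{-1}$. The same argument for $gh^\circ$ shows that degeneracy at $h^\circ$ would force $h_1^{\circ*}J^{-1}h_1^\circ=0$. This is false, since $\binom{-C}1=-J\binom01$ and the lower right block of $J$ is $-1$.

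\emph{The quartic bound.} In the degenerate case, strong concavity of $\log\det$ near the identity improves \eqref{eq:jensen} to
\[ -\Phi\geq c\int\|Z^*(u^*u-1)Z+uZ+Z^*u^*\|^2d\mu+c\,\|Z(v^*v-1)Z^*-vZ^*-Zv^*\|^2 . \]
Suppose that $\Phi(Z_j)=o(\|Z_j\|^4)$ for some $Z_j\to0$. The directions of the $Z_j$ approach $\bR C^{-1}$, so $\|Z_j^{-1}\|=O(1/\|Z_j\|)$. Hence the left sides of \eqref{eq:second} at $\widetilde C=-Z_j^{-1}$ tend to zero in $L^2$. They are real-affine functions on the finite-dimensional space $\cD$, so their joint range is closed, and \eqref{eq:second} has a solution. This contradicts $\kappa=0$.
\end{proof}

\section{The non-degenerate case}\label{sec:nondeg}

In this section and the next, we fix a convergent sequence with admissible limit, and we assume that $\kappa=1$ or that the sequence is regular. By Proposition \ref{prop:normal}, for $z$ near $z_0$ the matrix $\alpha(z,s)$ is invertible on a fixed compact set containing all the $s^{(i)}$ for large $d$. So near $z_0$, the polynomial $\chi_d$ has the same zeros, with multiplicity, as
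\begin{equation}\label{eq:Psi}
\Psi_d(z):=\frac{\bE\det(1-vu)}{D_d}=\int_\cG\prod_{i=1}^d\frac{\det\bigl((1,u(z,s^{(i)}))h_1\bigr)\det\bigl((v,1)h_2\bigr)}{\det h}\,dh .
\end{equation}
Write the modulus of the integrand as $e^{d\Phi_d(z,h)}$. Since $\log|\det|$ is a decreasing limit of continuous functions, weak convergence gives $\limsup\Phi_d(z_d,h_d)\leq\Phi(h)$ whenever $(z_d,h_d)\to(z_0,h)$. So the complement of any neighbourhood of the maxima of $\Phi$ contributes $O(e^{-cd})$, uniformly for $z$ close enough to $z_0$.

Near $h=1$ the integrand is $e^{dS_d(z;Z,-Z^*)}$, where $S_d$ is \eqref{eq:S} formed with $u(z,s)$ and the empirical distributions. The $S_d$ converge uniformly near $(z_0;0,0)$, and the density of $dh$ is real analytic. The subspace $Z'=-Z^*$ is a real form of $\cD\times\cD$. Thus Lemma \ref{lem:laplace} applies at a non-degenerate maximum.

\begin{prop}\label{prop:nondeg}
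\leavevmode
\begin{enumerate}
\item If $\Phi$ has a unique maximum and it is non-degenerate, then $z_0$ has a neighbourhood containing no root of $\chi_d$ for large $d$.
\item If $z_0=x$ is real and $\kappa=1$, then $\rho$ has a positive continuous density near $x$, and $x$ has a neighbourhood in which the roots are as described in Theorem \ref{thm:bulk}.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), Lemma \ref{lem:laplace} gives $\Psi_d=d^{-n}b_de^{d\widehat S_d}$, where $b_d$ has a zero-free limit. The error $O(e^{-cd})$ is absorbed in $b_d$, because the limit of $\widehat S_d$ vanishes at $z_0$.

In (2), we use the normal form $gh^\circ$ at the second maximum and obtain
\[ \Psi_d=d^{-n}\bigl(b_d^+e^{dS_d^+}+b_d^-e^{dS_d^-}\bigr),\qquad\Re S^\pm(x)=0 . \]
The derivative of a critical value is the partial derivative in $z$ at the critical point. So $(S^+)'(x)=0$, and
\[ (S^-)'(x)=\int\partial_z\log\det\vartheta(x,s)\,d\mu,\qquad\vartheta=(u-C)(1+C^*C)^{-1/2}. \]
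By \eqref{eq:gram}, $|\det\vartheta|^2=1-(\Im z)\,\psi(1+C^*C)^{-1}\psi^*$. Hence $(S^-)'(x)$ is a positive multiple of $i$, and by Lemma \ref{lem:waves} the roots near $x$ are real and simple.

The functions $\Lambda_d$ of \eqref{eq:quant} converge to a function $\Lambda$ with $\Lambda(x)\in\bR$ and $\Lambda'(x)>0$. So they map a small disc about $x$ injectively onto sets containing a fixed disc about $\Lambda(x)$. Every point of $\frac1d(\mathbb Z+\frac12)$ in the latter disc gives a root, which is real. Therefore $\Lambda$ is real on an interval about $x$, and the roots fill that interval with gaps $(1+o(1))/(d\Lambda'(x_j))$. By Theorem \ref{thm:log}, $\Lambda'$ is the density of $\rho$ there.
\end{proof}

\section{The degenerate case}\label{sec:deg}

In this section the sequence is regular, $z_0=x$ is real, $\kappa=0$, and the maximum is degenerate. We show that the roots near $x$ are again real and simple. The model phases are
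\[ W(t;y)=it^3+iy_1t\quad(k=3),\qquad W(t;y)=-t^4+y_2t^2+iy_1t\quad(k=4), \]
where $y=(y_1,y_2)$, and $y_2=0$ if $k=3$. Let $\Gamma$ be the real line if $k=4$, and the union of the rays of arguments $5\pi/6$ and $\pi/6$ if $k=3$, oriented from left to right. Then $W(t;0)=-|t|^k$ on $\Gamma$. Put $\Gamma_\eta=\Gamma\cap\{|t|\leq\eta\}$. We will reduce the problem to the following lemma.

\begin{lem}\label{lem:model1d}
Let $F_d$ be holomorphic on a fixed neighbourhood of $x$ and real on $\bR$, with
\[ F_d(z)=\int_{\Gamma_\eta}b_d(z,t)\,e^{dW(t;y_d(z))}\,dt+O(e^{-cd}). \]
Suppose that $b_d$ and $y_d$ are holomorphic and converge uniformly, for $z$ near $x$ and $|t|\leq2\eta$, to $b$ and $y$. Suppose also that $y_d$ is real on $\bR$, and that $b(x,0)\neq0$, $y(x)=0$, and $y_1'(x)\neq0$. Then there is a disc about $x$ in which, for large $d$, the zeros of $F_d$ are real and simple.
\end{lem}
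\begin{proof}
Put
\[ I_j(y)=\int_\Gamma t^je^{dW(t;y)}dt,\qquad\ell=d^{-1/k}+|y_1|^{1/(k-1)}+|y_2|^{1/2},\qquad\cN=\max_{0\leq j\leq k-2}\frac{|I_j|}{\ell^j}. \]
For real $y$, the numbers $i^jI_j$ are real. For real $y_2$, all zeros of $I_0$ as a function of $y_1$ are real. This is classical for the Airy function, and for $k=4$ it is a theorem of P\'olya \cite{Po}.

\emph{Step 1: moments.} Integration by parts gives a recurrence which implies
\[ k|I_{j+k-1}|\leq2|y_2||I_{j+1}|+|y_1||I_j|+\tfrac jd|I_{j-1}| . \]
By induction,
\begin{equation}\label{eq:moments}
|I_j|\leq\cN\bigl(\ell+(j/d)^{1/k}\bigr)^j\qquad\text{for all }j .
\end{equation}
By the same recurrence, $(I_0,\ldots,I_{k-2})$ satisfies a linear differential system in $y$ with coefficients $O(d)$. Since $|I_0(0)|=cd^{-1/k}$, Gronwall's inequality gives $\cN\geq cd^{-1/k}e^{-O(d|y|)}$. So any given error $O(e^{-cd})$ is $O(\ell^2\cN)$, once $|y|$ is small enough and $d$ is large.

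\emph{Step 2: the amplitude.} Let $B(t)=\sum B_it^i$ be bounded by $1$ on $|t|\leq2\eta$. We claim that for $j=0,1$, small $|y|$, and large $d$,
\[ \int_{\Gamma_\eta}t^jB(t)\,e^{dW}dt=B_0I_j+O(\ell^{j+1}\cN). \]
Truncate the series at degree $\lfloor\epsilon_0d\rfloor$, for a small fixed $\epsilon_0$. On $\Gamma_\eta$ this costs $O(2^{-\epsilon_0d}e^{O(d|y|)})$. For $|t|\geq\eta$ the truncation is at most $2(|t|/\eta)^{\epsilon_0d}$, while $|e^{dW}|\leq e^{-d|t|^k/2}$ on that part of $\Gamma$. So extending the integral to $\Gamma$ also costs an exponentially small amount. In the remaining sum $\sum_{i\geq1}B_iI_{i+j}$, the base in \eqref{eq:moments} is at most $\eta$, and also at most $(i+2)\ell$. So the sum is bounded by $\cN\ell^{j+1}\sum_i(2\eta)^{-i}\eta^{i-1}(i+2)^2$, which proves the claim. Applying it to $F_d$ and to its derivative gives
\begin{equation}\label{eq:F}
F_d=b_d(z,0)I_0+O(\ell\cN),\qquad\frac{F_d'}{d\ell\,y_{1,d}'}=b_d(z,0)\frac{iI_1}\ell+O(\ell\cN).
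\end{equation}

\emph{Step 3: real zeros are simple.} We claim that
\begin{equation}\label{eq:simple}
|I_0|+|I_1|/\ell\geq c\,\cN\qquad\text{for real }y .
\end{equation}
This is trivial for $k=3$. Suppose that it fails for $k=4$ along a sequence of pairs $(d,y)$. By \eqref{eq:moments}, $|I_j|\leq\cN\ell^j(1+j^{1/4})^j$. So the entire functions
\[ (\xi,\omega)\mapsto\cN^{-1}I_0\Bigl(y_1+\frac\xi{d\ell},\,y_2+\frac\omega{d\ell^2}\Bigr)=\sum_{i',j}\frac{(i\xi)^{i'}\omega^j}{i'!\,j!}\,\frac{I_{i'+2j}}{\cN\ell^{i'+2j}} \]
form a normal family. A limit $G$ satisfies $\partial_\omega G=-\partial_\xi^2G$, with $G=\partial_\xi G=0$ and $|\partial_\xi^2G|=1$ at the origin. By P\'olya's and Hurwitz's theorems, $G(\cdot,\omega)$ has only real zeros for small real $\omega$. But as $\epsilon\to0$, the function $\epsilon^{-2}G(\epsilon\xi,-\epsilon^2)$ tends to a non-zero multiple of $\xi^2+2$. This contradiction proves \eqref{eq:simple}.

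Take imaginary parts in \eqref{eq:F} at $z=x$ and let $d\to\infty$. By \eqref{eq:simple}, the number $b_0=b(x,0)$ is real. Consider the homotopy
\[ F_d^\theta=\begin{cases}b_0\,I_0\bigl(y_{1,d},(1+\theta)y_{2,d}\bigr)&\text{if }-1\leq\theta\leq0,\\(1-\theta)\,b_0\,I_0(y_d)+\theta F_d&\text{if }0\leq\theta\leq1.\end{cases} \]
These functions satisfy the hypotheses of the lemma uniformly in $\theta$. By \eqref{eq:F} and \eqref{eq:simple}, there is a fixed neighbourhood of $x$ in which, for large $d$, none of them has a multiple real zero.

\emph{Step 4: a boundary circle.} We claim that for a small fixed $\epsilon$ and large $d$, no $F_d^\theta$ has a non-real zero on $|z-x|=\epsilon$. It suffices to treat a convergent sequence $\theta_d$. Substitute $z=x+\epsilon\widetilde z$ and $t=\epsilon^{1/(k-1)}\widetilde t$. The exponent becomes $d\epsilon^{k/(k-1)}W(\widetilde t;\widetilde y)$, where $\widetilde y\to(y_1'(x)\widetilde z,0)$ locally uniformly as $d\to\infty$ and then $\epsilon\to0$.

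For $\widetilde y_2=0$ and $\widetilde y_1\neq0$ we have the classical steepest descent contours. Namely, a compact part of $\Gamma$ can be deformed so that $\Re W$ attains its maximum only at saddle points, and non-degenerately. There is one such point, unless $\widetilde y_1$ is real ($k=4$) or negative ($k=3$). In those cases there are two, $t_+$ and $t_-=-\overline{t_+}$, with $\Re t_+>0$.

By Lemma \ref{lem:laplace}, with $\widetilde y$ as parameter, we can therefore cover $|\widetilde z|=1$ by finitely many discs, independent of small $\epsilon$, on each of which $F_d^\theta$ has a one-term or a two-term expansion. A one-term expansion has no zeros. The two-term discs are centred at $\pm1$. On them, the $\widetilde z$-derivative of the difference of the critical values is close to $iy_1'(x)(t_+-t_-)$, which is imaginary and non-zero. So Lemma \ref{lem:waves} proves the claim.

\emph{Step 5: conclusion.} For small $\epsilon$ and large $d$, the function $y_{1,d}$ is injective on $|z-x|\leq\epsilon$ and real on $\bR$. So $F_d^{-1}$ has only real zeros in this disc. The set of $\theta$ with this property is closed, by Hurwitz's theorem and Step 4. It is also open, because a conjugate pair of non-real zeros could only converge to a multiple real zero. So it contains $\theta=1$, and the zeros are simple by Step 3.
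\end{proof}

\begin{prop}\label{prop:deg}
In the degenerate case, $x$ has a neighbourhood in which the roots of $\chi_d$ are real and simple for large $d$.
\end{prop}
\begin{proof}
Put $Z_0=C^{-1}$. By \eqref{eq:gram} and \eqref{eq:gramv}, the matrices $Cv$ and $vZ_0^*$ are anti-Hermitian, and
\begin{equation}\label{eq:anti}
uZ_0+(uZ_0)^*=(\Im z)\,Z_0^*\psi^*\psi Z_0 .
\end{equation}
For real $z$, $uv=(uZ_0)(Cv)$ is thus a product of two anti-Hermitian matrices, and so $\Psi_d(z)$ is real. Similarly, if we write $Z=iZ_0H$ and $Z'=iZ_0^*H'$, then $S_d$ is conjugated by the involution $(z,H,H')\mapsto(\overline z,H^*,H'^*)$.

The quadratic part of \eqref{eq:S} is $-\frac12\int\Tr(uZ)^2d\mu-\frac12\Tr(vZ')^2+\Tr ZZ'$. By Proposition \ref{prop:max}, $\int uZ_0u\,d\mu=-Z_0^*$ and $\Theta(vZ_0^*v)=-Z_0$. So $\xi_0=(Z_0,-Z_0^*)$ lies in the kernel of the complex Hessian. Consider the linear functional
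\[ t=\frac1{2m}\bigl(\Tr CZ-\Tr C^*Z'\bigr). \]
It equals $1$ at $\xi_0$, it is real on $Z'=-Z^*$, and the involution sends it to $-\overline t$. Write $(Z,Z')=t\xi_0+w$, with $w$ in its kernel. The maximum is non-degenerate in the real directions $w$. So Lemma \ref{lem:laplace}, with parameters $(z,t)$, gives
\[ d^{\,n-1/2}\,\Psi_d(z)=\int_{-\eta}^\eta b_d(z,t)\,e^{dY_d(z,t)}\,dt+O(e^{-cd}). \]
Here $b_d$ has a zero-free limit and $Y_d\to Y$. By uniqueness of the critical point in $w$, we have $Y_d(\overline z,-\overline t)=\overline{Y_d(z,t)}$.

Since $\xi_0$ is in the kernel of the complex Hessian, $Y(x,t)=O(t^3)$ and
\[ \partial_z\partial_tY(x,0)=\int\Tr\bigl(\partial_zu(x,s)\,Z_0\bigr)\,d\mu . \]
This is non-zero by \eqref{eq:anti}. For small real $t$, the integral of $e^{dS(t\xi_0+w)}$ over $w$ is $O(e^{-cdt^4})$ by Proposition \ref{prop:max}. Comparing with Lemma \ref{lem:laplace} gives $\Re Y(x,t)\leq-ct^4$. Together with the symmetry, this shows that the leading term of $Y(x,t)$ is a non-zero imaginary multiple of $t^3$ or a negative multiple of $t^4$. After a change of variable commuting with $t\mapsto-\overline t$, we may assume that $Y(x,t)=W(t;0)$, with $k=3$ or $k=4$.

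Consider the map $(\phi,y_0,y)\mapsto y_0+W(\phi(t);y)$ from $H^\infty\times\bC^{k-1}$ to $H^\infty$, on a small disc in $t$. At $(\mathrm{id},0,0)$ its derivative is an isomorphism, by division with remainder by $t^{k-1}$. By the inverse function theorem, for $z$ near $x$ and large $d$,
\[ Y_d(z,t)=y_{0,d}(z)+W\bigl(\phi_d(z,t);y_d(z)\bigr), \]
where $\phi_d(z,\cdot)$ is close to the identity. All these functions are holomorphic and converge. By uniqueness, $y_{0,d}$ and $y_d$ are real on $\bR$, and their limits vanish at $x$. Comparing coefficients of $t$ gives $iy_1'(x)=\partial_z\partial_tY(x,0)\neq0$.

Use $\phi_d$ as the variable of integration. By the bound on $\Re Y$, the ends of the contour lie in the two sectors of $\{\Re W(\cdot\,;0)<0\}$ that contain the ends of $\Gamma$. So, after shrinking $\eta$ and the neighbourhood of $x$, we can replace the contour by $\Gamma_\eta$ with an exponentially small error. Lemma \ref{lem:model1d} now applies to $F_d=d^{\,n-1/2}e^{-dy_{0,d}}\Psi_d$.
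\end{proof}

\section{Real-rootedness and commutators}\label{sec:final}

\subsection{Regular sequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:delta}, $\mu$ is admissible, and this is the only use of the bound on the atoms. By Theorem \ref{thm:log}, the roots outside the given open set lie in a fixed compact subset of $\bC\setminus E(P)$. By Propositions \ref{prop:max}, \ref{prop:nondeg}, and \ref{prop:deg}, and by conjugation, every point of this compact set has a neighbourhood in which all roots are real and simple for large $d$. Finitely many of these neighbourhoods cover it.
\end{proof}

\subsection{Convergent sequences}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Let $\Omega$ be the union of the intervals given by Proposition \ref{prop:nondeg}(2). A real point $x\notin\Omega\cup E(P)$ has a normal form with $\kappa=0$. We show that $\rho([x-\eta,x+\eta])=o(\eta)$ at such a point. By the differentiation theorem for measures, these points then form a $\rho$-null set.

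Put $\widetilde\ba(z,s)=\alpha(x,s)^{-1}\ba(z,s)g$, and define $\Phi(z,h)$ like $\Phi(h)$, with $\widetilde\ba(z,s)$ in place of $(1,u)$. This function is upper semicontinuous. By Theorem \ref{thm:log}, $\frac1d\log|\chi_d|\to\cU$ in $L^1_{\mathrm{loc}}$. Apply Theorem \ref{thm:quad} to $(\ba g,\bb g)$, and use semicontinuity as after \eqref{eq:Psi}. Since the value of the normal form is at most $\cU(x)$, we get
\[ \cU(z)\leq\cU(x)+\max_h\Phi(z,h) \]
for almost every $z$ near $x$. As $\cU$ is continuous off $\bR$, this holds for every non-real $z$ near $x$.

Take $z=x\pm i\eta$. Then $\cU(z)\geq\cU(x)>-\infty$, so the maximum is non-negative. By Proposition \ref{prop:max}(3), the maximizers therefore tend to $h=1$ as $\eta\to0$. The matrix $Q(z)=\int\widetilde\ba^*\widetilde\ba\,d\mu$ is smooth in $z$, because $\alpha^{-1}\in L^2$, and $Q(x)\leq1$. Jensen's inequality and the bound $\log\det T\leq\Tr(T-1)$ give
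\[ \Phi(z,h)\leq\tfrac12\Tr h_1^*\bigl(Q(z)-Q(x)\bigr)h_1=\pm\eta\,q(h)+O(\eta^2) \]
with $q$ continuous on $\cG$. Hence $\cU(x\pm i\eta)-\cU(x)\leq\pm\eta\,q(1)+o(\eta)$. The left side is the same for both signs, so
\[ \tfrac{\log2}2\,\rho([x-\eta,x+\eta])\leq\tfrac12\int\log\Bigl(1+\frac{\eta^2}{(x-t)^2}\Bigr)d\rho(t)=\cU(x+i\eta)-\cU(x)=o(\eta). \]

Finally, if the $\mu_l$ have no atoms then neither does $\rho$, by \cite{SS}. Since $E(P)$ is finite, $\rho(\Omega)=1$, and the last claim follows from Theorem \ref{thm:log}.
\end{proof}

\subsection{Commutators and anticommutators}

\begin{proof}[Proof of Corollary \ref{cor:comm}]
The coefficient matrix of the quadratic form $P$ has rank two, so $E(P)=\emptyset$. It suffices to show that $\mu$ is admissible.

Here $m_1=m_2=2$, $f=0$, $N_1=0$, $\zeta(s)=\binom1s$, and $N_2(s)$ is $s$ times an invertible matrix. By \eqref{eq:L}, in suitable coordinates on $V_l$, the plane $L_{l,s}$ is the graph of $s$ times an invertible matrix. So for fixed $l$ these planes are pairwise transversal, and a plane which meets three of them non-trivially meets all of them. The space $L'$ is the graph of an isomorphism, which we use to identify $V_1=V_2=\bC^4$. For a subspace $K'\subseteq\bC^4$, put $e_l(K')=\int\dim(K'\cap L_{l,s})\,d\mu_l(s)$. For $K=K_1\oplus K_2$ and $K'=K_1+K_2$, the inequality \eqref{eq:stable} becomes
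\[ e_1(K_1)+e_2(K_2)<\dim K' . \]

If $\dim K'=4$, this could only fail if each $K_l$ contained almost every $L_{l,s}$, which would give $K=V$. In the other cases we use $e_l(K_l)\leq e_l(K')$. A line lies in at most one $L_{l,s}$, so $e_l(K')<\frac12$ if $\dim K'=1$. A hyperplane contains at most one $L_{l,s}$, so $e_l(K')<\frac32$ if $\dim K'=3$.

Let $\dim K'=2$. If $K'=L_{l,s}$ for some $s$, then $e_l(K')=2\mu_l\{s\}<1$. Otherwise $e_l(K')\leq1$. In the case of equality $K'$ meets at least three of the $L_{l,s}$, and hence all of them. By Proposition \ref{prop:generic} for $K'\oplus K'$, this cannot happen for both values of $l$. So $e_1(K')+e_2(K')<2$, as required.
\end{proof}

\end{document}
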